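\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Optimal symmetry in Hyperbolic space]{Symmetry under optimal decay for a quasilinear elliptic equation in Hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove radial symmetry and exact asymptotics for positive solutions of
\[ -\Delta_p u-\lambda u^{p-1}=u^{q-1}\quad\text{in }\Hn \]
for all $n\ge2$, $1<p<q<\infty$ and $-\infty<\lambda\le(\frac{n-1}{p})^p$. Finite energy is replaced by a decay condition on the decreasing rearrangement of $u$, together with boundedness if $q$ is not subcritical. For all values of the parameters, nonradial solutions show that the rate in this condition is optimal. We also answer a question of Dutta and Sandeep on minimal eigenfunctions of the $p$-Laplacian.
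\end{abstract}

\maketitle

\section{Introduction}

Radial symmetry of positive solutions is usually the first step in identifying the extremals of a Sobolev inequality, since it reduces the Euler--Lagrange equation to an ordinary differential equation. In the Hyperbolic space $\Hn$ symmetry requires a condition at infinity, because the ideal boundary can carry nonradial data. We determine how much decay is needed for the equation
\begin{equation}\label{eq}
-\Delta_pu-\lambda u^{p-1}=u^{q-1},\qquad u>0\quad\text{in }\Hn ,
\end{equation}
which is associated with the Poincar\'e--Sobolev inequality
\[ Q_\lambda(v):=\int_{\Hn}\big(|\nabla v|^p-\lambda|v|^p\big)\ge S\|v\|_q^p .\]
Throughout, $n\ge2$, $1<p<q<\infty$ and $\lambda\le\lm:=(\frac{n-1}p)^p$. A solution is a $C^1$ function satisfying \eqref{eq} in the sense of distributions. Picone's inequality shows that there is none when $\lambda>\lm$. We put $p^*=\frac{np}{n-p}$ if $p<n$ and $p^*=\infty$ otherwise.

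Let $\beta_\lambda\le\frac{n-1}p\le\alpha_\lambda$ be the real roots of $|a|^{p-2}a\,(n-1-(p-1)a)=\lambda$, and set
\[
\Theta_\lambda(r)=\begin{cases}
1,&\lambda<0,\\
(1+r)^{-\frac{p-1}{q-p}},&\lambda=0,\\
e^{-\beta_\lambda r},&0<\lambda<\lm,\\
(1+r)^{\frac2p}e^{-\frac{n-1}pr},&\lambda=\lm.
\end{cases}
\]
The decreasing rearrangement of $u$ is $u^\sharp(r)=\inf\{c>0:|\{u>c\}|\le|B_r|\}$, where $B_r$ is a geodesic ball of radius $r$. Our main result is the following.

\begin{theorem}\label{main}
Let $u$ be a solution of \eqref{eq}, assumed to be bounded if $q\ge p^*$. Suppose that
\begin{equation}\label{hyp}
\liminf_{r\to\infty}\frac{u^\sharp(r)}{\Theta_\lambda(r)}=0 .
\end{equation}
Then $u=\Phi(\dist(x_*,\cdot))$ for some $x_*\in\Hn$, where $\Phi\in C^1[0,\infty)\cap C^\infty(0,\infty)$, $\Phi'(0)=0$ and $\Phi'<0$ on $(0,\infty)$. Moreover there is $\ell>0$ such that, as $r\to\infty$,
\begin{equation}\label{asy}
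\Phi(r)=\ell e^{-\alpha_\lambda r}\big(1+O(e^{-\nu r})\big),\qquad
\frac{\Phi'(r)}{\Phi(r)}=-\alpha_\lambda+O(e^{-\nu r}),
\end{equation}
where $\nu=\min\{2,(q-p)\alpha_\lambda\}$.
\end{theorem}

In particular the theorem applies if $u(x)=o(\Theta_\lambda(\dist(x_0,x)))$ at infinity for some point $x_0$. Here $o$ can never be replaced by $O$.

\begin{theorem}\label{sharp}
For all $n,p,q,\lambda$ as above, \eqref{eq} has a solution which satisfies $u\le C\,\Theta_\lambda(\dist(x_0,\cdot))$ and is not radial about any point.
\end{theorem}

For $0<\lambda<\lm$, condition \eqref{hyp} holds if $u\in L^s$ for some $s\le(n-1)/\beta_\lambda$, while the solutions in Theorem \ref{sharp} belong to $L^s$ for every larger $s$. So this Lebesgue exponent is optimal as well.

We say that $u$ has \emph{finite energy} if $u\in L^q$ and $u$ is the a.e.\ limit of a sequence in $C_c^1(\Hn)$ along which $Q_\lambda$ is bounded. For $\lambda<\lm$ and $q\le p^*$ this just means that $u\in\mathcal D^{1,p}(\Hn)=W^{1,p}(\Hn)$.

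\begin{corollary}\label{energy}
If $q\le p^*$, every finite energy solution of \eqref{eq} satisfies the conclusions of Theorem \ref{main}. If $q<p^*$, such a solution exists for every $\lambda\le\lm$.
\end{corollary}

In $\R^n$, symmetry of decaying solutions for $p=2$ goes back to Gidas, Ni and Nirenberg \cite{GNN}. For $p\ne2$, ground states were treated with moving planes in \cite{DPR,SZ1} and with continuous Steiner symmetrization by Brock \cite{B1,B2}. The classification of finite energy solutions of the critical equation was completed by V\'etois \cite{V} and Sciunzi \cite{Sc}, and the energy assumption has recently been removed \cite{Z}.

In $\Hn$ with $p=2$, symmetry was proved by Almeida, Damascelli and Ge \cite{ADG} in a restricted range of $\lambda$, and by Mancini and Sandeep \cite{MS} for finite energy solutions and all $\lambda\le\lm$. Slowly decaying radial solutions are described in \cite{BGGV}, and nonsymmetric solutions of a two-phase semilinear equation are constructed in \cite{BM}.

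The closest earlier work is that of Dutta and Sandeep \cite{DS}. They assume
\[ 1<p<n,\qquad q\le p^*,\qquad 0\le\lambda<\lm,\qquad u\in\mathcal D^{1,p}(\Hn), \]
and prove symmetry, the bounds $\Phi\asymp e^{-\alpha_\lambda r}$, and $\Phi'/\Phi\to-\alpha_\lambda$. Theorem \ref{main} removes the three restrictions on the parameters, replaces the last assumption by the optimal decay condition, and sharpens the asymptotics. At $\lambda=\lm$ the critical inequality holds for $n\ge3$ and all $1<p<n$ by \cite{DGLL}, but Sarkar \cite{Sa} showed that it has no extremal in $\mathcal D^{1,p}$. This is one reason to leave that space. We do not address uniqueness of $\Phi$, and we do not know whether boundedness is needed in Theorem \ref{main} when $q\ge p^*$.

The proof in \cite{DS} uses $\lambda<\lm$ to construct barriers with $\lambda+\ve$ and to discard terms at infinity. It uses $\lambda\ge0$ to control the critical set in the moving plane method. We proceed differently. Talenti's method \cite{Ta} gives a Riccati inequality for $u^\sharp$, which leaves no room between the rates $\Theta_\lambda$ and $e^{-(n-1)r/p}$. An argument of Brezis--Kato type \cite{BK} turns this into pointwise decay. We then adapt Brock's symmetrization, which is insensitive to critical points, to the orbits of Hyperbolic translations. The generator $X$ of such translations has exponentially growing length, so the estimate $|\nabla u|\le Cu$ is not enough, and we prove that $|Xu|\le Cu$. At $\lambda=\lm$ we also need a cancellation, which comes from the limit $|\nabla u|/u\to\alpha_\lambda$.

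As in \cite{DS}, that limit is obtained from a blow-up at infinity and a classification of eigenfunctions. In the ball model let $E_\theta(x)=\big(\frac{1-|x|^2}{|x-\theta|^2}\big)^{\alpha_\lambda}$ for $\theta\in\mathbb S^{n-1}$.

\begin{theorem}\label{minimal}
Let $1<p<\infty$ and $\lambda\le\lm$. If $v>0$ solves $-\Delta_pv=\lambda v^{p-1}$ in $\Hn$ and $v\le CE_\theta$, then $v$ is a constant multiple of $E_\theta$.
\end{theorem}

In \cite[Theorem 1.2]{DS} this is proved for $p<n$ and $0\le\lambda<\lm$ under the additional assumption $v\ge cE_\theta$, and it is asked whether that assumption can be dropped. Our proof combines their reflection argument with a comparison principle that needs no lower bound.

Section \ref{prelim} collects notation and known results. Section \ref{decay} contains the decay estimates and the proof of Theorem \ref{minimal}. Theorem \ref{main} is proved in Section \ref{symmetry}, with the help of two lemmas on symmetrization which are established independently in Section \ref{csts}. Corollary \ref{energy} and Theorem \ref{sharp} are proved in Section \ref{exist}.

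\section{Preliminaries}\label{prelim}

We write $N=n-1$, $\kappa=q-p$, $p'=\frac p{p-1}$, $\alpha=\alpha_\lambda$, $\beta=\beta_\lambda$ and
\[ f(s)=\lambda s^{p-1}+s^{q-1},\qquad F(s)=\int_0^sf,\qquad A(\xi)=|\xi|^{p-2}\xi .\]
Gradients, lengths and volumes refer to the Hyperbolic metric. We fix a point $x_0$ and put $r=\dist(x_0,\cdot)$ and $B_R=\{r<R\}$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. We use the following known facts.

\begin{enumerate}
\item[(a)] If $v>0$ solves $-\Delta_pv=Vv^{p-1}$ in $\Hn$ with $V$ bounded, then $v/v(x)$ is bounded in $C^{1,\vartheta}(B_1(x))$ uniformly in $x$, for some $\vartheta>0$. This follows from Harnack's inequality \cite{Se,Tr}, the estimates of \cite{DiB,To} and the homogeneity of $\Hn$. In particular $|\nabla\log v|$ is bounded. By elliptic regularity, a solution of \eqref{eq} is real analytic where its gradient does not vanish.
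\item[(b)] If $v\ge0$ belongs to $W^{1,p}(\Hn)$ and has compact support, then $v^\sharp(r)\in W^{1,p}(\Hn)$ and $\|\nabla v^\sharp\|_p\le\|\nabla v\|_p$, see \cite[Chapter 7]{Ba}.
\item[(c)] If $s>2$ and $(n-2)s\le2n$, there is $S>0$ such that $\int(|\nabla G|^2-\frac{N^2}4G^2)\ge S\|G\|_s^2$ for all compactly supported Lipschitz functions $G$, see \cite{MS}.
\item[(d)] A compact connected embedded hypersurface of constant mean curvature in $\Hn$ is a geodesic sphere \cite{Al}.
\item[(e)] The strong minimum principle and Hopf's lemma hold for $C^1$ functions with $-\Delta_pv\ge0$, by comparison with radial $p$-harmonic functions on annuli.
\end{enumerate}

For $v>0$ let $V[v]=-v^{1-p}\Delta_pv$. With $\xi=-\nabla\log v$ we have
\begin{equation}\label{ric}
\divg A(\xi)=(p-1)|\xi|^p+V[v].
\end{equation}
If $v$ is radial and $y=A(-v'/v)$, this reads
\begin{equation}\label{ricr}
V[v]-\lambda=y'-H(y)+N(\coth r-1)y,\qquad H(y):=\lambda+(p-1)|y|^{p'}-Ny .
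\end{equation}
For functions of $t=-\log x_n$ in the upper half-space model, \eqref{ricr} holds without the term containing $\coth$. The function $H$ is $C^1$ and strictly convex, and $H'(y)=py^{1/(p-1)}-N$ for $y\ge0$. Its zeros $y_\pm$ and its minimum point $y_0$ are
\[ y_-=A(\beta)\ \le\ y_0=(N/p)^{p-1}\ \le\ y_+=\alpha^{p-1}.\]

\begin{lemma}\label{Z}
Let $0<\lambda\le\lm$, and let $Z'=H(Z)$ with $0\le Z(r_1)<y_-$. Then $Z$ increases to $y_-$, and $\exp(-\int_{r_1}^rZ^{1/(p-1)})\asymp\Theta_\lambda(r)$ for $r\ge r_1$. If $\lambda=\lm$, then $y_0-Z\asymp(1+r)^{-1}$ and $H(Z)\asymp(1+r)^{-2}$.
\end{lemma}

\begin{proof}
If $\lambda<\lm$, then $H'(y_-)<0$ and $Z$ converges exponentially fast. If $\lambda=\lm$, then $H(y)\asymp(y_0-y)^2$ on $[0,y_0]$, which gives the last two estimates. It remains to integrate the identity $(\log H(Z))'=pZ^{1/(p-1)}-N$.
\end{proof}

\section{Decay estimates for the solution and its derivatives}\label{decay}

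\subsection{Boundedness and decay of the rearrangement}

\begin{lemma}\label{bdd}
A solution of \eqref{eq} is bounded if $q<p^*$, or if $q=p^*$ and $u\in L^q$.
\end{lemma}

\begin{proof}
Suppose that $u$ is unbounded. The doubling lemma \cite[Lemma 5.1]{PQS} gives points $x_k$ such that $M_k:=u(x_k)^{\kappa/p}\ge k^2$ and $u^{\kappa/p}\le2M_k$ on $B_{k/M_k}(x_k)$. By \cite{DiB,To}, a subsequence of $u(\exp_{x_k}(\cdot/M_k))/u(x_k)$ converges in $C^1_{\rm loc}(\R^n)$ to a solution $v\ge0$ of $-\Delta_pv=v^{q-1}$ with $v(0)=1$. For $q<p^*$ there is no such solution \cite{SZ2}. For $q=p^*$ we obtain $\int_{B_1(x_k)}u^q\ge c>0$. As $x_k\to\infty$, this contradicts $u\in L^q$.
\end{proof}

From here to the end of Section \ref{symmetry}, $u$ is a bounded solution satisfying \eqref{hyp}.

\begin{lemma}\label{rearr}
We have $u\to0$ at infinity and $u^\sharp(r)\le Ce^{-Nr/p}$. Consequently
\begin{equation}\label{weakLp}
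u\in L^s\ \text{ for all }s>p,\qquad \int_{B_R}u^p=O(R)\ \text{ as }R\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $U=u^\sharp>0$. By \eqref{hyp}, $U\to0$, so the sets $\{u>c\}$ have finite volume. Since $\log u$ is Lipschitz, $u\to0$ at infinity.

If $\lambda<0$, testing with $(u-c)_+$ gives $\int f(u)(u-c)_+\ge0$. Outside a ball $f(u)\le\frac\lambda2u^{p-1}$. Letting $c\to0$ we get $u\in L^p$, which implies the bound on $U$.

Let now $\lambda\ge0$. By (b), $U$ is locally absolutely continuous on $(0,\infty)$. Set
\[ M(r)=\int_0^rf(U(t))\sinh^Nt\,dt,\qquad y=\frac M{U^{p-1}\sinh^Nr},\qquad b=y^{\frac1{p-1}}+\frac{U'}U .\]
Test \eqref{eq} with $\min\{(u-U(r+h))_+,\,U(r)-U(r+h)\}$ and apply (b) to this function. We get
\[ \int_r^{r+h}|U'|^p\sinh^Nt\,dt\le\big(U(r)-U(r+h)\big)M(r+h).\]
Dividing by $h$ and letting $h\to0$ shows that $b\ge0$ a.e. Differentiating $y$, we find
\begin{equation}\label{yineq}
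y'\le H(y)+U^\kappa-(p-1)yb\quad\text{a.e.}
\end{equation}
We claim that, for some $K\ge0$,
\begin{equation}\label{claim}
y\ge y_0-KU^\kappa\quad\text{for all large }r .
\end{equation}
Granting this and using $\lambda\le Ny_0/p$, we have for large $r$
\[ \frac{M'}M=\frac{\lambda+U^\kappa}y\le\frac Np+CU^\kappa,\qquad U^{p-1}\le CMe^{-Nr}.\]
Since $U\to0$, these inequalities show first that $U$ decays exponentially. Then $U^\kappa$ is integrable, and they give $U\le Ce^{-Nr/p}$.

\emph{Case 1: $0\le\lambda<\lm$.} Suppose that \eqref{claim} fails with $K=0$. As $H(y_0)<0$ and $U\to0$, \eqref{yineq} gives $y<y_0$ on some interval $[R,\infty)$. By convexity of $H$, the function $j=(y-y_-)_+$ satisfies
\[ j'\le-cj+U^\kappa\quad\text{on }[R,\infty) \]
with $c>0$.

If $\lambda>0$, then $-U'/U\le\beta+Cj$. Hence $W=Ue^{\beta r}$ satisfies
\[ \log\frac{W(r_1)}{W(r_2)}\le C\int_{r_1}^{r_2}j\le C\Big(1+\int_{r_1}^{r_2}W^\kappa e^{-\kappa\beta r}dr\Big),\qquad R\le r_1<r_2 .\]
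When $W(r_2)<W(R)$, take for $r_1$ the last point before $r_2$ at which $W=W(R)$. The right side is then bounded independently of $r_2$. So $\inf_{[R,\infty)}W>0$, contrary to \eqref{hyp}.

If $\lambda=0$, then $y=j\to0$. The function $h=y/U^\kappa$ satisfies $h'\le1-(c-\kappa y^{1/(p-1)})h$, so it is bounded. Thus $-U'\le CU^{1+\kappa/(p-1)}$. This gives $U\ge c\,\Theta_0$, again contrary to \eqref{hyp}.

\emph{Case 2: $\lambda=\lm$.} Let $K=2p/(\kappa N)$ and $\tilde y=y+KU^\kappa$. By \eqref{yineq} and convexity,
\[ \tilde y'\le H(\tilde y)+U^\kappa\big[1-KH'(y)-K\kappa y^{\frac1{p-1}}\big]-b\big[(p-1)y-K\kappa U^\kappa\big].\]
The first bracket equals $-1$ at $y=y_0$. So there are $\ve,R>0$ such that $\tilde y'\le H(\tilde y)$ a.e.\ on the set where $r>R$ and $|\tilde y-y_0|<\ve$. Suppose that $\tilde y(r_1)<y_0$ for some $r_1>R$. Take $Z$ as in Lemma \ref{Z} with $\max\{\tilde y(r_1),y_0-\ve\}<Z(r_1)<y_0$. Then $y\le\tilde y\le Z$ on $[r_1,\infty)$, so $-U'/U\le Z^{1/(p-1)}$ and $U\ge c\,\Theta_\lambda$. This contradiction proves \eqref{claim}.
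\end{proof}

\subsection{A comparison principle}
The next lemma is of Picone type, like the comparison arguments in \cite{DS}. Its growth condition involves only the subsolution and allows infinite energy.

\begin{lemma}\label{comp}
Let $\Omega\subsetneq\Hn$ be open. Let $v_1,v_2\in C^1(\overline\Omega)$ be positive, with $\xi_i=-\nabla\log v_i$ and $V[v_i]$ bounded in $\Omega$. Assume that $v_1\le v_2$ on $\partial\Omega$ and $\int_{\Omega\cap B_R}v_1^p=O(R)$. Put
\[ w=\log(v_1/v_2),\qquad D=|\xi_1|^p+(p-1)|\xi_2|^p-pA(\xi_2)\cdot\xi_1 .\]
Then, for every bounded nondecreasing Lipschitz function $\chi$ vanishing on $(-\infty,0]$,
\begin{equation}\label{cacc}
\int_\Omega v_1^pD\chi(w)\le2\int_\Omega v_1^p\big(V[v_1]-V[v_2]\big)_+\chi(w).
\end{equation}
In particular, if $V[v_1]\le V[v_2]$ in $\Omega$, then $v_1\le v_2$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $Y=A(\xi_1)-A(\xi_2)$ and $m=\min\{p,2\}$. We have the elementary inequalities
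\begin{equation}\label{elem}
D\ge c(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2,\qquad |Y|\le C(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2| .
\end{equation}
As the $\xi_i$ are bounded, they imply $|Y|^{m/(m-1)}\le CD$. By \eqref{ric},
\[ \divg(v_1^pY)=v_1^p\big(V[v_1]-V[v_2]-D\big).\]
Let $\eta_R=\min\{1,(2-r/R)_+\}$ and test with $\eta_R^m\chi(w)$, which vanishes on $\partial\Omega$. Since $Y\cdot\nabla w=-Y\cdot(\xi_1-\xi_2)\le0$, we get
\[ \int v_1^pD\eta_R^m\chi(w)\le\int v_1^p\big(V[v_1]-V[v_2]\big)_+\chi(w)+m\int v_1^p\chi(w)\eta_R^{m-1}|Y||\nabla\eta_R| .\]
By Young's inequality, the last term is at most half of the left side plus
\[ CR^{-m}\int_{\Omega\cap B_{2R}}v_1^p=O(R^{1-m}).\]
Letting $R\to\infty$ gives \eqref{cacc}. If $V[v_1]\le V[v_2]$, it follows that $\nabla w=0$ on $\{w>0\}$. Then $w_+$, extended by zero, is constant on $\Hn$, and hence vanishes.
\end{proof}

\subsection{Sharp pointwise decay}

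\begin{lemma}\label{weak}
We have $u\le Ce^{-\alpha r/2}$.
\end{lemma}

\begin{proof}
By \eqref{weakLp} we can fix $s>2$ as in (c), so close to $2$ that
\[ W:=u^\kappa+\coth r-1\in L^{s/(s-2)}(\{r>1\}).\]
Let $\Omega=\{r>R_0\}$, with $R_0>1$ to be chosen. Let $v=Ke^{-\alpha r}$, with $K$ so large that $u\le v$ in $\overline{B_{R_0}}$, and put $w=\log(u/v)$. For $k\ge1$ set
\[ \chi(t)=\min\{(e^{pt}-1)_+,k\},\qquad h(t)=\int_0^t\big(e^{p\tau}\chi(\tau)\big)^{1/2}d\tau,\qquad G=v^{p/2}h(w).\]
The constants $C$ below are independent of $k$ and $R_0$. We have $h\le Ch'$, and $h(t)\ge h'(t-1)\ge ch'(t)$ for $t\ge2$. Hence
\[ G^2\le Cku^p,\qquad h'^2\le C(h^2+1).\]
In particular $G\in L^s$. By \eqref{ricr}, $V[v]\ge\lambda$. Since $|\nabla\log v|=\alpha>0$, \eqref{elem} gives $D\ge c|\nabla w|^2$ for the pair $(u,v)$. So \eqref{cacc} yields
\begin{equation}\label{bk}
\int v^p|\nabla h(w)|^2=\int u^p\chi(w)|\nabla w|^2\le C\int u^\kappa v^ph'(w)^2\le C\int_\Omega u^\kappa G^2+C\int u^\kappa v^p .
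\end{equation}
The last integral is finite because $u,v\in L^q$.

With $\gamma=p\alpha/2$, the function $\psi=v^{p/2}$ satisfies
\[ -\Delta\psi/\psi=\gamma N\coth r-\gamma^2\le\tfrac{N^2}4+\gamma N(\coth r-1).\]
Thus (c) and an integration by parts give
\[ S\|\psi\phi\|_s^2\le\int v^p|\nabla\phi|^2+\gamma N\int(\coth r-1)\psi^2\phi^2,\qquad \phi=\eta_Rh(w).\]
By \eqref{weakLp}, $\int G^2|\nabla\eta_R|^2\to0$ as $R\to\infty$. Together with \eqref{bk} this gives
\[ \|G\|_s^2\le C\|W\|_{L^{s/(s-2)}(\Omega)}\|G\|_s^2+C\int u^\kappa v^p .\]
Fix $R_0$ so large that the first term on the right can be absorbed, and let $k\to\infty$. In the limit $e^{pw}\le C(h(w)+1)$. As $v^{p/2}\in L^s$, we obtain $u^pv^{-p/2}=v^{p/2}e^{pw}\in L^s$. This function has a Lipschitz logarithm, so it is bounded.
\end{proof}

\begin{theorem}\label{twosided}
We have $u\asymp e^{-\alpha r}$ in $\Hn$.
\end{theorem}

\begin{proof}
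Let $0<\delta<\min\{2,\kappa\alpha/2\}$ and $v_\pm=\exp(-\alpha r\mp e^{-\delta r})$. By \eqref{ricr},
\[ V[v_\pm]-\lambda=\pm(p-1)\alpha^{p-2}\delta(\delta+p\alpha-N)e^{-\delta r}+o(e^{-\delta r}).\]
Since $p\alpha\ge N$, Lemma \ref{weak} gives $V[v_-]\le V[u]\le V[v_+]$ outside a ball. Apply Lemma \ref{comp} there to the pairs $(cv_-,u)$ and $(u,Cv_+)$.
\end{proof}

\subsection{Eigenfunctions and derivative estimates}

\begin{proof}[Proof of Theorem \ref{minimal}]
We use the upper half-space model with $\theta$ at infinity and $x_0=e_n$, so that $v\le Cx_n^\alpha$. Let $\Omega$ be a Euclidean half-ball centred on $\{x_n=0\}$, and let $\tau$ be the inversion in its spherical boundary. Since $B_R\subset\{x_n>e^{-R}\}$ and $p\alpha-n\ge-1$,
\[ \int_{\Omega\cap B_R}v^p\le C\int_{e^{-R}}^Ct^{p\alpha-n}dt=O(R).\]
By (a) and Lemma \ref{comp}, $v\le v\circ\tau$ in $\Omega$. Given points $x,x'$ with $x_n<x_n'$, we can choose $\Omega\ni x$ with $\tau x=x'$, so $v(x)\le v(x')$. By continuity $v$ depends only on $t=-\log x_n$.

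Now $y=A(-v_t/v)$ is a bounded solution of $y'=H(y)$ on $\R$, so $y_-\le y\le y_+$. If $y\not\equiv y_+$, then $\beta<\alpha$ and $y\to y_-$ as $t\to\infty$. This gives $v=e^{-(\beta+o(1))t}$, contrary to $v\le Ce^{-\alpha t}$. Hence $v=cx_n^\alpha$.
\end{proof}

\begin{theorem}\label{grad}
We have $|\nabla\log u+\alpha\nabla r|\to0$ as $r\to\infty$. Moreover, for every Killing field $X$ there is a constant $C$ such that $|Xu|\le Cu$ in $\Hn$.
\end{theorem}

\begin{proof}
Let $P_k$ be points with $r_k=r(P_k)\to\infty$. In the half-space model choose isometries $\tau_k$ with $\tau_k(e_n)=P_k$ and $\tau_k(e^{r_k}e_n)=x_0$. Then $r(\tau_kx)-r_k\to-\log x_n$ locally uniformly. By (a) and Theorem \ref{twosided}, a subsequence of $u\circ\tau_k/u(P_k)$ converges in $C^1_{\rm loc}$ to a positive function $v$ with $V[v]=\lambda$, $v\le Cx_n^\alpha$ and $v(e_n)=1$. Theorem \ref{minimal} gives $v=x_n^\alpha$. As $\nabla(r\circ\tau_k)(e_n)=-e_n$, the first assertion follows.

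Let $T_h$ be the flow of $X$, and for $|h|\le1$ put
\[ u_h=u\circ T_h,\qquad \sigma=\sup_{\Hn}\log(u_h/u).\]
Since $|r\circ T_h-r|\le\dist(x_0,T_hx_0)$, Theorem \ref{twosided} bounds $\sigma$ uniformly in $h$. It suffices to show that $\sigma\le C|h|$, and we may assume that $\sigma>0$. Let
\[ \delta=\kappa/2,\qquad v=Ku\exp\big(-\tfrac\sigma2u^\delta\big),\qquad b=\tfrac{\sigma\delta}2u^\delta,\qquad\xi=-\nabla\log u .\]
Then $-\nabla\log v=(1-b)\xi$ and $\nabla b=-\delta b\,\xi$. For large $r$, \eqref{ric} and the first assertion give
\begin{align*}
V[v]&=(1-b)^{p-1}(\lambda+u^\kappa)+(p-1)b(1-b)^{p-2}(1+\delta-b)|\xi|^p\\
&=\lambda+u^\kappa+(p-1)b\big[(1+\delta)\alpha^p-\lambda+o(1)\big],
\end{align*}
where $o(1)\to0$ as $r\to\infty$, uniformly in $h$. Note that $\alpha^p\ge\lm\ge\lambda$. On the other hand,
\[ V[u_h]\le\lambda+e^{\kappa\sigma}u^\kappa\le\lambda+u^\kappa+C\sigma u^\kappa .\]
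So there is $R$, independent of $h$, such that $V[u_h]\le V[v]$ and $u\le1$ outside $B_R$. Choose $\log K=\frac\sigma2+\max_{\overline{B_R}}\log(u_h/u)$. Then $u_h\le v$ on $\partial B_R$, and Lemma \ref{comp} shows that $u_h\le Ku$ everywhere. Thus $\sigma\le\log K$, that is,
\[ \sigma\le2\max_{\overline{B_R}}\log(u_h/u)\le C|h|.\qedhere\]
\end{proof}

\section{Proof of the symmetry theorem}\label{symmetry}

Given a geodesic, we can write $\Hn=\R\times\mathbb H^{n-1}$, with points $x=(t,z)$ and metric
\begin{equation}\label{fermi}
g=\omega(z)^2dt^2+g_{\mathbb H^{n-1}},\qquad\omega(z)=\cosh\dist(z,z_0),
\end{equation}
so that the geodesic is $\{z=z_0\}$. Here $\mathbb H^1=\R$, and $\partial_t$ is a Killing field. Section \ref{csts} associates with these coordinates a deformation $w\mapsto w^s$, $s\ge0$, whose properties are stated in Lemmas \ref{props} and \ref{mirror}.

We call a geodesic segment a \emph{chord} if $u$ takes the same value at its two ends, is larger in between, and has nonzero derivative along the segment at both ends.

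\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step I.} \emph{At the two ends of a chord, $\nabla u$ has the same length and makes the same angle with the chord.}

Use \eqref{fermi} for the geodesic containing the chord. By Theorem \ref{grad}, $|u_t|\le C_0u$. For small $\ve>0$ and $0<s\le1$ put
\[ w=(u-\ve)_+,\qquad\Omega=\{w>0\},\qquad\Omega^s=\{w^s>0\},\qquad\Sigma=\{|\log(u/\ve)|\le C_0s\}.\]
By Lemma \ref{props}, $|\Omega^s|=|\Omega|$, $\Omega^s\triangle\Omega\subset\Sigma$ and $|w^s-w|\le Cs$. Young's inequality gives
\[ |\nabla w^s|^p\ge pA(\nabla u)\cdot\nabla w^s-(p-1)|\nabla u|^p1_{\Omega^s}\quad\text{a.e.},\]
with equality for $s=0$. Testing \eqref{eq} with $w^s-w$, we obtain
\begin{equation}\label{var}
\int|\nabla w|^p-\int|\nabla w^s|^p\le-p\int f(u)(w^s-w)+(p-1)\int\big(|\nabla u|^p-(\alpha\ve)^p\big)(1_{\Omega^s}-1_\Omega).
\end{equation}
The constant $(\alpha\ve)^p$ could be inserted because $|\Omega^s|=|\Omega|$. In effect we treat $w$ as an approximate solution of an overdetermined problem; compare \cite{B3}.

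The function $w^s-w$ vanishes outside the bounded set $\Omega\cup\Sigma$, on which $\ve+w$ and $\ve+w^s$ are within $Cs$ of $u$. For fixed $\ve$, equimeasurability therefore gives
\[ 0=\int\big(F(\ve+w^s)-F(\ve+w)\big)=\int f(u)(w^s-w)+O(s^2).\]
On $\Sigma$ we have $e^{-\alpha r}\asymp\ve$, and $\partial_r\log u\le-\alpha/2$ for large $r$. So each ray from $x_0$ meets $\Sigma$ in an interval of length at most $Cs$, and
\[ |\Sigma|\le Cs\,\ve^{-N/\alpha}\le Cs\,\ve^{-p},\]
with $C$ independent of $\ve$. Hence \eqref{var} implies
\[ \limsup_{s\to0}\frac1s\Big(\int|\nabla w|^p-\int|\nabla w^s|^p\Big)\le C\sup_{\{u=\ve\}}\big||\nabla\log u|^p-\alpha^p\big| .\]
The right side tends to $0$ with $\ve$ by Theorem \ref{grad}, and Lemma \ref{mirror} proves the claim.

\medskip\noindent
\textbf{Step II.} \emph{The solution is radial outside a ball.}

Choose $R$ such that $\partial_ru<0$ outside $B_R$, and let $0<c<\min_{\overline{B_R}}u$. The level set $\Gamma_c=\{u=c\}$ is a smooth radial graph over $\mathbb S^{n-1}$. Every geodesic through $x_0$ meets it in exactly two points, which are the ends of a chord. If one end is moved slightly on $\Gamma_c$ and the other is kept fixed, the segment remains a chord. By Step I, $|\nabla u|$ is locally constant on $\Gamma_c$, hence constant.

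Thus $|\nabla u|=h(u)$ where $u$ is small, with $h$ smooth and positive. In terms of $\mathbf n=-\nabla u/|\nabla u|$ the equation becomes
\[ h(u)^{p-1}\divg\mathbf n-h(u)\,(h^{p-1})'(u)=f(u).\]
So $\Gamma_c$ has constant mean curvature. Fix $c$. By (d), $\Gamma_c$ is a sphere, with centre $x_*$ say. The unit field $\mathbf n$ is a gradient, so its integral curves are geodesics, and $u'=-h(u)$ along them. Therefore $u$ is radial about $x_*$ outside $\Gamma_c$, with negative radial derivative. As the base point was arbitrary, we take $x_0=x_*$ from now on.

\medskip\noindent
\textbf{Step III.} \emph{The solution is radial and strictly decreasing everywhere.}

Let $r_0$ be the infimum of all $R>0$ such that $u=\Phi(r)$ with $\Phi'<0$ on $\{r>R\}$. Suppose that $r_0>0$. If $\Phi'(r_0)<0$, then $u$ is analytic on a larger connected set $\{r>r_0-\delta\}$. It is then radial there, contrary to the definition of $r_0$. Hence
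\begin{equation}\label{crit}
\nabla u=0\quad\text{on }\partial B_{r_0}.
\end{equation}
The function $\frac1{p'}|\Phi'|^p+F(\Phi)$ has derivative $-N\coth r\,|\Phi'|^p<0$ and tends to $0$ at infinity. So $c_0=\Phi(r_0)$ satisfies $F(c_0)>0$, which implies $f(c_0)>0$.

Take $R>r_0$ so close to $r_0$ that $f>0$ on $[c,\infty)$, where $c=\Phi(R)$. We claim that $u>c$ in $B_R$. Otherwise let $x'$ be a point of $\{u\le c\}\cap\overline{B_{r_0}}$ farthest from $x_*$, and let $\rho=r(x')<r_0$. Then $u(x')=c$, and in the annulus $\{\rho<r<R\}$ we have $u>c$ and $-\Delta_pu>0$. Hopf's lemma gives $\nabla u(x')\ne0$. Thus $x'$ is not a local minimum, so $\rho>0$. Since $u\ge c$ on $\partial B_\rho$, the vector $\nabla u(x')$ is a positive multiple of $\nabla r$.

Follow a geodesic leaving $x'$ at an angle $\theta\in(0,\pi/2)$ to $\nabla r$. Along it $r$ increases strictly, and it meets $\partial B_R$ at an angle $\theta'$ to the radius, where
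\[ \sinh R\,\sin\theta'=\sinh\rho\,\sin\theta \]
by the law of sines. This segment is a chord with $\theta'<\theta$, which contradicts Step I. The claim follows.

Letting $R\downarrow r_0$, we get $u\ge c_0$ and $-\Delta_pu>0$ in $B_{r_0}$. Now (e) contradicts \eqref{crit}. Hence $r_0=0$. The regularity of $\Phi$ follows from (a).

\medskip\noindent
\textbf{Step IV.} \emph{Asymptotics.}

Let $y=A(-\Phi'/\Phi)$ and $j=y-y_+$. By Theorems \ref{twosided} and \ref{grad} and by \eqref{ricr}, we have $j\to0$ and $j'=H(y)+O(e^{-\nu r})$. Convexity gives $H'(y_+)j\le H(y)\le H'(y)j$. The functions $\mu_1=e^{(N-p\alpha)r}$ and $\mu_2=e^{Nr}\Phi^p$ have logarithmic derivatives $-H'(y_+)$ and $-H'(y)$. Hence
\[ (\mu_1j)'\ge-C\mu_1e^{-\nu r},\qquad(\mu_2j)'\le C\mu_2e^{-\nu r}.\]
Here $\mu_1$ is nonincreasing and $\mu_2\asymp\mu_1$. Integrating over $(r,\infty)$ we get $|j|\le Ce^{-\nu r}$. This is the second formula in \eqref{asy}, and one more integration gives the first.
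\end{proof}

\section{Continuous symmetrization in Hyperbolic space}\label{csts}

The two lemmas of this section are Hyperbolic versions of results of Brock \cite{B1,B2}. As in \cite{CHVY}, we move intervals with bounded speed. The passage from two-point integrals to gradients follows \cite{Ba}.

Let $M\subset\R$ be a finite union of bounded open intervals. After adding finitely many points we may assume that their closures are disjoint. Let each interval keep its length while its midpoint moves according to $\dot m=-\tanh m$. When intervals touch, merge them and continue in the same way. We denote the set obtained at time $s$ by $M^s$. Then $|M^s|=|M|$, and endpoints move with speed at most $1$.

For two such sets and $\rho>0$,
\begin{equation}\label{riesz}
s\mapsto\big|\{(t,t')\in M^s\times M'^s:|t-t'|<\rho\}\big|\quad\text{is nondecreasing.}
\end{equation}
Indeed this function is continuous, and between mergers it is a sum over pairs of intervals. Each term is a nonincreasing function of the distance between the two midpoints, and this distance does not increase. Dividing by $2\rho$ and letting $\rho\to0$ gives $|M^s\cap M'^s|\ge|M\cap M'|$. In particular $M\subset M'$ implies $M^s\subset M'^s$.

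Now use the coordinates \eqref{fermi}, and let $w\ge0$ be Lipschitz with compact support. For each $z$ and a.e.\ $c>0$, the set $M(z,c)=\{t:w(t,z)>c\}$ has finitely many components, by the one-dimensional coarea formula. Define
\[ w^s(t,z)=\int_0^\infty1_{M(z,c)^s}(t)\,dc .\]
The sets $M(z,c)^s$ are nested. Thus $\{w^s(\cdot,z)>c\}=M(z,c)^s$ up to a null set, for a.e.\ $c$.

\begin{lemma}\label{props}
The function $w^s$ is equimeasurable with $w$. After modification on a null set it is Lipschitz and satisfies
\begin{equation}\label{minmax}
\min_{|\tau|\le s}w(t+\tau,z)\le w^s(t,z)\le\max_{|\tau|\le s}w(t+\tau,z).
\end{equation}
For every Borel set $P\subset\mathbb H^{n-1}$ and every interval $J\subset(0,\infty)$,
\begin{equation}\label{PS}
\int_{\{z\in P,\ w^s\in J\}}|\nabla w^s|^p\le\int_{\{z\in P,\ w\in J\}}|\nabla w|^p .
\end{equation}
\end{lemma}

\begin{proof}
Equimeasurability holds on each line, and the volume element $\omega(z)\,dt\,dz$ does not depend on $t$. The bound on the speed gives \eqref{minmax}.

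For $k>1$ and $a,b\ge0$ we have
\[ (a-b)_+^k=k(k-1)\iint_{0<c'<c}(c-c')^{k-2}\,1_{\{a>c\}}\big(1-1_{\{b>c'\}}\big)\,dc'\,dc .\]
Also
\[ \cosh\dist\big((t,z),(t',z')\big)=\cosh\dist(z,z')+\omega(z)\omega(z')\big(\cosh(t-t')-1\big),\]
which is increasing in $|t-t'|$. Applying \eqref{riesz} to $M(z,c)$ and $M(z',c')$ and integrating, we obtain
\[ \int_{\R\times P}\int_{B_\rho(x)}|w^s(x)-w^s(x')|^k\,dx'\,dx\le\int_{\R\times P}\int_{B_\rho(x)}|w(x)-w(x')|^k\,dx'\,dx .\]
Taking $P=\mathbb H^{n-1}$ and letting $k\to\infty$ shows that $w^s$ is Lipschitz. Next take $k=p$, divide by $\rho^{n+p}$ and let $\rho\to0$. Rademacher's theorem and dominated convergence give \eqref{PS} for $J=(0,\infty)$. The general case follows because $w\mapsto w^s$ commutes with the truncations $w\mapsto\min\{(w-c_1)_+,c_2-c_1\}$.
\end{proof}

\begin{lemma}\label{mirror}
Let $u\in C^1(\Hn)$ be positive and tend to $0$ at infinity. Suppose that $w_\ve=(u-\ve)_+$ satisfies
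\begin{equation}\label{small}
\lim_{\ve\to0}\ \limsup_{s\to0}\frac1s\Big(\int|\nabla w_\ve|^p-\int|\nabla w_\ve^s|^p\Big)=0 .
\end{equation}
Let $c>0$, and let $(a,b)$ be a component of $\{u(\cdot,z)>c\}$ with $u_t(a,z)>0>u_t(b,z)$. Then
\[ u_t(b,z)=-u_t(a,z),\qquad\nabla_zu(b,z)=\nabla_zu(a,z).\]
\end{lemma}

\begin{proof}
The component depends continuously on the level near $c$. By Sard's theorem in one variable we may therefore assume that $c$ is a regular value of $u(\cdot,z)$. There is then a compact neighbourhood $P\times J$ of $(z,c)$ on which
\[ \{u(\cdot,z')>c'\}=\bigcup_{i=1}^k(m_i-l_i,m_i+l_i).\]
Here the closures are disjoint, and $m_i,l_i$ are $C^1$ functions of $(z',c')$ with $\partial_{c'}(l_i\pm m_i)<0$.

Let $\ve<\min J$, and let $\phi_s$ be the flow of $\dot m=-\tanh m$, so that $0<\phi_s'\le1$. For small $s$ none of these intervals merge. The part of the graph of $\ve+w^s_\ve$ with $(z',c')\in P\times J$ thus consists of the sheets $t=\phi_s(m_i)\pm l_i$. Changing variables from $t$ to $c'$, we find that its contribution to $\int|\nabla w_\ve^s|^p$ is
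\[ I(s)=\sum_i\iint_{P\times J}\Big[\Lambda\big(dl_i+\phi_s'(m_i)\,dm_i\big)+\Lambda\big(dl_i-\phi_s'(m_i)\,dm_i\big)\Big].\]
Here $d=(\nabla_{z'},\partial_{c'})$ and
\[ \Lambda(\zeta,\tau)=\omega\,(\omega^{-2}+|\zeta|^2)^{p/2}\,|\tau|^{1-p},\qquad\tau<0 .\]
The function $\Lambda$ is strictly convex. Indeed $(\omega^{-2}+|\zeta|^2)^{1/2}$ is strictly convex in $\zeta$, while $\varrho^p|\tau|^{1-p}$ is jointly convex, strictly increasing in $\varrho>0$ and strictly convex in $\tau$. Hence
\[ I'(0)=-\sum_i\iint_{P\times J}\frac{\big[\nabla\Lambda(dl_i+dm_i)-\nabla\Lambda(dl_i-dm_i)\big]\cdot dm_i}{\cosh^2m_i} \]
is negative unless all the $dm_i$ vanish identically. This number does not depend on $\ve$, and by \eqref{PS} the rest of the energy does not increase. So \eqref{small} forces $dm_i\equiv0$.

For the given component this says that $da=-db$. The conclusion follows, since $da=(-\nabla_zu,1)/u_t$ evaluated at $(a,z)$, and likewise for $b$.
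\end{proof}

\section{Existence of radial and nonradial solutions}\label{exist}

\subsection{Finite energy solutions}

\begin{lemma}\label{radial}
If $v\ge0$ belongs to $W^{1,p}(\Hn)$ and has compact support, then for all $\rho>0$
\[ v^\sharp(\rho)^p\le C\,\frac{1+\rho}{\sinh^N\rho}\,Q_\lambda(v),\qquad\int_{B_\rho}\big(|\nabla v^\sharp|^p-\lm(v^\sharp)^p\big)\le Q_\lambda(v).\]
\end{lemma}

\begin{proof}
We may assume that $\lambda=\lm$ and, by (b), that $v=v^\sharp$. Let $y\ge0$ solve $y'=H(y)$. Young's inequality $|v'|^p\ge-pyv^{p-1}v'-(p-1)y^{p'}v^p$ gives
\[ (|v'|^p-\lambda v^p)\sinh^Nr\ge-(yv^p\sinh^Nr)' .\]
On $(\rho,\infty)$ take $y\equiv y_0$. The integral of the left side over this interval is at least $y_0v(\rho)^p\sinh^N\rho\ge0$, which proves the second estimate. On $(0,\rho)$ take $y=Z$ with $Z(0)=0$. Adding the two integrals gives $Q_\lambda(v)\ge c\,(y_0-Z(\rho))\,v(\rho)^p\sinh^N\rho$, and Lemma \ref{Z} proves the first estimate.
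\end{proof}

\begin{proof}[Proof of Corollary \ref{energy}]
A finite energy solution is bounded by Lemma \ref{bdd}. Lemma \ref{radial} and Fatou's lemma give $u^\sharp(r)\le Cr^{1/p}e^{-Nr/p}$ for $r\ge1$. So \eqref{hyp} holds.

Let $q<p^*$. For $R\ge1$ let $u_R\ge0$ be a radially nonincreasing minimizer of $Q_\lambda$ on $\{v\in W_0^{1,p}(B_R):\|v\|_q=1\}$. The minimum $S_R\ge0$ is nonincreasing in $R$. By Lemma \ref{radial}, the $u_R$ are bounded in $W^{1,p}_{\rm loc}$ and have uniformly small tails in $L^q$. Along a sequence $R\to\infty$ they therefore converge in $L^q$ to a function $u$ with $\|u\|_q=1$. The first estimate of the lemma then shows that $S=\lim S_R>0$.

In $B_R$ we have $-\Delta_pu_R=(\lambda+S_Ru_R^\kappa)u_R^{p-1}$. The potential is bounded in $L_{\rm loc}^{q/\kappa}$, and $q/\kappa>\max\{1,n/p\}$. By \cite{Se,DiB,To} the convergence holds in $C^1_{\rm loc}$, and $u>0$. Thus $S^{1/\kappa}u$ is a finite energy solution.
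\end{proof}

\subsection{Optimality of the decay condition}
Define $d>0$ by $\cosh d=\cosh^21$, and note that $d<2$.

\begin{lemma}\label{barriers}
Let $0\le\lambda\le\lm$. There are nonincreasing $C^1$ functions $\underline U,\overline U\asymp\Theta_\lambda$ on $[0,\infty)$ such that $\underline U(r)$ is a weak subsolution and $\overline U(r)$ is a weak supersolution of \eqref{eq} in $\Hn$, and
\[ \underline U(r)\le\overline U(r+d)\ \text{ for all }r\ge0,\qquad\underline U(r-1)>\overline U(r+1)\ \text{ for large }r .\]
\end{lemma}

\begin{proof}
It suffices to check the differential inequalities for $r>0$, since the gradients are bounded and $n\ge2$.

\emph{Case 1: $\lambda>0$.} Fix $0<\delta<\min\{2,\kappa\beta\}$, with $\delta<|H'(y_-)|$ if $\lambda<\lm$. Take $Z$ as in Lemma \ref{Z} with $Z(0)$ close to $y_-$, and put $\overline y=Z+\eta e^{-\delta r}$. Here $|\eta|$ is small, with $\eta>0$ if $\lambda<\lm$ and $\eta<0$ if $\lambda=\lm$. In both cases $-\eta(\delta+H'(y_-))>0$. Thus $\overline y>0$ and, by the mean value theorem,
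\[ \overline y'-H(\overline y)\asymp e^{-\delta r}.\]
Let $\underline y$ vanish on $[0,1]$ and solve $\underline y'=H(\underline y)-N(\coth r-1)\underline y$ for $r\ge1$. Then $0\le\underline y\le\min\{\overline y,y_-\}$. By convexity, $j=\overline y-\underline y$ satisfies
\[ j'\le H'(\overline y)j+Ce^{-\delta r}\quad\text{for }r>1 .\]
If $\lambda<\lm$, it follows that $j$ decays exponentially. If $\lambda=\lm$, then $H'(\overline y)\le H'(Z)=(\log H(Z))'$, so $j\le CH(Z)\le Cr^{-2}$. In both cases $j$ is integrable and tends to $0$.

Define positive functions $\varphi,\psi$ by $A(-\varphi'/\varphi)=\underline y$ and $A(-\psi'/\psi)=\overline y$, normalized so that $\psi/\varphi$ decreases to $1$. By Lemma \ref{Z} both are comparable to $\Theta_\lambda$. Their logarithmic derivatives tend to $-\beta$, and $\varphi'\ge-\beta\varphi$. By \eqref{ricr}, $V[\varphi]\le\lambda$ and $V[\psi]\ge\lambda+ce^{-\delta r}$. For small $\ve$ we may therefore take
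\[ \underline U=\ve\varphi,\qquad\overline U=\ve e^{\beta d}\psi .\]
Indeed $\overline U(r+d)\ge\ve e^{\beta d}\varphi(r+d)\ge\underline U(r)$, and $\overline U(r+1)/\underline U(r-1)\to e^{\beta(d-2)}<1$.

\emph{Case 2: $\lambda=0$.} Fix $k\in(N/p,N)$ and solve
\[ W'=-(hW^{q-1})^{\frac1{p-1}},\qquad h'=1-Nh+(q-1)h\,(hW^\kappa)^{\frac1{p-1}},\]
with $h(0)=1/N$ and $W(0)>0$ small. Then $1/N\le h\le1/k$ for all $r\ge0$. Consequently $W\asymp\Theta_0$ and
\[ (|W'|^{p-1})'+N|W'|^{p-1}=W^{q-1}\ge k|W'|^{p-1}.\]
In particular $\overline U=W$ is a supersolution.

The convex function $L(m)=(N-k)m^{p'}+k-Nm$ has $L(1)=0$ and $L'(1)<0$. So $L(m)\ge2\delta(1-m)$ on $[0,1]$ for some $\delta\in(0,2)$. For large $K$ put
\[ m=(1-Ke^{-\delta r})_+,\qquad\rho(r)=r+\int_r^\infty\big(1-m^{\frac1{p-1}}\big),\qquad\underline U=W(\rho+d).\]
With $W'$ evaluated at $\rho+d$, we compute
\[ -\Delta_p\underline U-\underline U^{q-1}\le|W'|^{p-1}\big[m'+N(\coth r-1)m-L(m)\big]\le0 .\]
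The last inequality holds because each of the first two terms in the bracket is at most $\delta(1-m)$ when $K$ is large. The two required inequalities follow from $\rho\ge r$, $\rho-r\to0$ and $d<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose first that $\lambda\ge0$. Let $\gamma_1,\gamma_2$ be orthogonal unit speed geodesics with $\gamma_i(0)=x_0$. Each of the points $\gamma_1(\pm1)$ is at distance $d$ from each of the points $\gamma_2(\pm1)$. By Lemma \ref{barriers},
\[ \underline u:=\max_\pm\underline U\big(\dist(\cdot,\gamma_1(\pm1))\big)\ \le\ \overline u:=\min_\pm\overline U\big(\dist(\cdot,\gamma_2(\pm1))\big).\]
On $B_R$, start from $u_0=\underline u$ and solve $-\Delta_pu_{i+1}=f(u_i)$ with boundary values $\underline u$. As $f$ is increasing, the weak comparison principle, applied to each of the four barriers and to consecutive iterates, gives $\underline u\le u_i\le u_{i+1}\le\overline u$. Letting $i\to\infty$ and then $R\to\infty$, and using the interior estimates of \cite{DiB,To}, we obtain a solution $u$ of \eqref{eq} with $\underline u\le u\le\overline u$. For large $t$,
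\[ \min_\pm u(\gamma_1(\pm t))\ge\underline U(t-1)>\overline U(t+1)\ge\max_\pm u(\gamma_2(\pm t)).\]
If $u$ were radial about a point $x_*$, it would be radially decreasing, because $f>0$. Both points $\gamma_1(\pm t)$ would then be strictly closer to $x_*$ than both points $\gamma_2(\pm t)$. This is impossible, since for $i=1,2$
\[ \cosh\dist(x_*,\gamma_i(t))+\cosh\dist(x_*,\gamma_i(-t))=2\cosh t\,\cosh\dist(x_*,x_0).\]

Now let $\lambda<0$ and $a=\frac12|\lambda|^{1/\kappa}$, so that $f<0$ on $(0,a]$. For a function of $t=-\log x_n$, equation \eqref{eq} reads
\[ (A(w'))'+NA(w')+f(w)=0 .\]
Let $w_k$ be a solution with $w_k(0)=1/k<a$ and $w_k'(0)=0$. The quantity $\frac1{p'}|w_k'|^p+F(w_k)$ is nonincreasing and negative. So $w_k$ exists and is positive for all $t\ge0$, and $w_k,w_k'$ are bounded uniformly in $k$.

While $w_k\le a$, the equation shows that $w_k$ increases and that $(A(w_k'))'+NA(w_k')$ has a positive lower bound. Hence $w_k$ reaches $a$ at a finite time $t_k$. The function $y=A(-w_k'/w_k)$ satisfies $y'\ge H(y)$ and $y(0)=0>y_-$. Thus $y\ge y_-$, that is, $w_k'\le|\beta|w_k$, and so $t_k\to\infty$.

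A subsequence of $w_k(\cdot+t_k)$ converges to a bounded solution $w\ge0$ on $\R$ with $w(0)=a$. It is positive by Harnack's inequality, and nonconstant because $f(a)\ne0$. The solution $u=w(-\log x_n)$ is constant on a horosphere through any given point, and that horosphere meets every sphere centred at the point. So $u$ is not radial about any point.
\end{proof}

\end{document}
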